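# The Exact Control Complexity of Bucklin and Fallback Voting

Claude

*Autonomous unpublished manuscript*

## Abstract

In electoral control, the chair of an election adds, deletes, or partitions candidates or voters in order to secure or prevent some candidate's victory. Erdélyi, Fellows, Rothe, and Schend proved that fallback voting resists 20 of the 22 standard types of control and that Bucklin voting resists at least 19. For Bucklin voting they left open destructive control by partition of voters when ties promote. They also asked whether their W[2]-hard control problems belong to W[2], and for a parameterized analysis of the other partition problems.

We show that the missing case is NP-complete, so the two systems have the same 20 resistances. We then classify all 18 hard problems that carry a budget or a bound on the smaller part of a partition. Four are W[2]-complete, and four are equivalent to Maximum Coverage. The other ten are complete for five higher classes defined by threshold formulas. These ten are all W[3]-hard, five of them are W[4]-hard, and two are W[5]-hard.

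# 1 Introduction

Bartholdi, Tovey, and Trick [BTT92] proposed computational hardness as a defense against a chair who changes the structure of an election. Their work, and that of Hemaspaandra, Hemaspaandra, and Rothe [HHR07] on destructive goals, led to a standard list of 22 control types. A voting system *resists* a type if the chair's decision problem is NP-hard.

Erdélyi, Fellows, Rothe, and Schend [EFRS15] showed that fallback voting resists all types except destructive control by adding and by deleting voters, which are in P. They obtained the same classification for its special case, Bucklin voting, apart from one entry: destructive control by partition of voters in the model "ties promote." Our first result is that this problem is NP-complete. Hence Bucklin voting has 20 resistances, and no more unless P = NP.

The same authors proved that seven of the problems are W[2]-hard when parameterized by the size of the chair's action. We determine the parameterized complexity of these seven and of the eleven remaining partition problems. The answer depends on how many counting operations are nested in the control scenario. Scores count voters, and a candidate's position in a final round counts first-round winners. When ties promote, a small action can change a large set of finalists, and we show that the resulting counts can encode arbitrary threshold formulas of the corresponding depth.

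For example, constructive control by deleting voters is W[2]-complete, whereas constructive control by deleting candidates is not in W[2] unless W[2] = W[3]. Destructive control by partition of voters is W[2]-complete when ties eliminate and W[3]-hard when ties promote.

**Related Work:** The closest work is [EFRS15]. We rely on its classical results and on three of its W[2]-hardness results, and we point out where we adapt its constructions. Menton [Men13] proved 20 resistances for normalized range voting, and an artificial system resisting all types was built in [HHR09]. Chavrimootoo et al. [CCF⁺26] recently studied which control types have the same yes-instances under Bucklin and fallback voting.

Control parameterized by the size of the action has been studied for several other systems [BU09, LFZL09, ZWG24], with hardness results for W[1] and W[2]. Extending the W-hierarchy by counting is also an earlier idea. Fellows et al. [FFH⁺10] did so with majority gates, and Bonnet, Paschos, and Sikora [BPS16] proposed a "counting weft hierarchy." Our classes are a variant of these, chosen to fit the proofs. Whether Maximum Coverage is in W[2] was left open in [SF13, BPS16] and, to our knowledge, is still open.

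**Organization:** Section 2 defines the voting systems, the control problems, and the complexity classes. Section 3 states and proves the results. The NP-completeness proof in Section 3.5.1 can be read without the material on threshold formulas. Section 4 lists what remains open.

# 2 Preliminaries

## 2.1 Elections and Voting Systems

An *election* $(C,V)$ consists of a finite candidate set and a list of votes. In *fallback voting* [BS09], a vote is a linear order of the candidates that the voter approves of. *Bucklin voting* is the case in which every vote ranks all candidates. For $Y\subseteq C$, the election $(Y,V)$ is obtained by restricting all votes to $Y$.

Let $score^\ell(d)$ be the number of votes that have $d$ in one of the first $\ell$ positions. Candidate $d$ has a *majority on level $\ell$* if this number is at least $maj(V)=\lfloor \|V\|/2\rfloor+1$. Equivalently, the *margin* $2\,score^\ell(d)-\|V\|$ is positive. The *decisive level* is the first level on which someone has a majority, and the winners are the candidates with the highest score on that level. If there is no such level, the candidates with the most approvals win. In particular, all candidates win if $V$ is empty.

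In a Bucklin election with $V\neq\emptyset$ and decisive level $\ell$, each winner occupies position $\ell$ in some vote. Thus there are at most $\|V\|$ winners.

We specify a Bucklin vote by an initial segment, its *head*. A set in a head stands for its members in a fixed order. Each symbol $\diamond$ denotes a new *padding candidate* that occurs in no other head. We write $\diamond^i$ for $i$ such candidates and $\diamond\cdots\diamond$ for as many as are needed. The remaining candidates form the *tail*, whose order is arbitrary unless specified.

## 2.2 Types of Electoral Control

In *constructive* control (prefix CC), the chair wants a distinguished candidate to be the unique winner. In *destructive* control (prefix DC), the chair wants this candidate not to be the unique winner. The possible actions are the following.

- **AC, AUC:** Add at most $k$ candidates, respectively any number of candidates, from a given pool.
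- **DC:** Delete at most $k$ candidates other than the distinguished one.
- **AV, DV:** Add at most $k$ voters from a given pool, respectively delete at most $k$ voters.
- **PC:** Partition $C$ into $C_1$ and $C_2$. The finalists are the survivors of $(C_1,V)$ and all of $C_2$.
- **RPC:** Partition $C$ into $C_1$ and $C_2$. The finalists are the survivors of $(C_1,V)$ and of $(C_2,V)$.
- **PV:** Partition $V$ into $V_1$ and $V_2$. The finalists are the survivors of $(C,V_1)$ and of $(C,V_2)$.

Parts may be empty, and all of $V$ votes in the final. In model TP ("ties promote"), all winners of a first-round election survive. In model TE ("ties eliminate"), only a unique winner survives. This gives 22 problems, all in NP for our two systems.

For AC, DC, AV, and DV, the parameter is $k$. For partitions we use the parameter of [EFRS15, Theorem 3.26], the size of the smaller part: the *parameterized* problem has an additional input $k$, and one of the parts must have size at most $k$. The two AUC problems have no budget and are considered only classically.

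## 2.3 Classical and Parameterized Complexity

Both systems are *susceptible* to all 22 types, meaning that each type of action can sometimes achieve the chair's goal when it is not already met [EFRS15, Section 3.2]. So a system is *resistant* to a type if the problem is NP-hard, and *vulnerable* if it is in P.

*Fpt time* means time $g(k)n^{O(1)}$ for a computable $g$. Parameterized hardness refers to fpt many-one reductions. We use these standard facts [DF99, FG06].

- SET COVER and HITTING SET are NP-complete, and they are W[2]-complete when parameterized by the solution size.
- For $t\ge3$, it is W[$t$]-complete to decide whether a *$t$-normalized* formula has a satisfying assignment with exactly $k$ true variables. Such a formula has $t$ alternating layers of conjunctions and disjunctions, with a conjunction on top. One may require all literals to be positive for even $t$ and negative for odd $t$.
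- A problem solvable in polynomial time after guessing $O(k\log n)$ bits is in W[P].

## 2.4 Decision Problems to Be Reduced From

Let $D_1,\dots,D_k$, $k\ge1$, be disjoint nonempty finite sets, called *blocks*, with union $D$. A *transversal* is a set $X\subseteq D$ with exactly one element in each block. We identify truth values with 0 and 1 and write $[\cdot]$ for the truth value of a statement.

**Definition 2.1** *A formula of depth 1, or* box, *is a set $B\subseteq D$. It is true for a transversal $X$ if $X\subseteq B$. A formula of depth $t+1$ has the form $\mathrm{Th}_\theta(F_1,\dots,F_m)$, where $1\le\theta\le m$ and the $F_i$ are formulas of depth $t$, possibly repeated. It is true if at least $\theta$ of the $F_i$ are true.*

*For $t\ge2$, the class $\mathrm T[t]$ consists of the problems fpt-reducible to the following one: given $k$ blocks and a formula of depth $t$, with parameter $k$, is the formula true for some transversal? For $t\ge3$, the class $\mathrm T^\wedge[t]$ is defined likewise, with the top gate required to be a conjunction ($\theta=m$).*

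The boxes $D$ and $\emptyset$ provide the constants true and false at every depth. A function on transversals is *$t$-linear* if it is given as an integer linear combination of formulas of depth $t$, with coefficients in unary. The next lemma uses standard manipulations of threshold gates; compare [HP10].

**Lemma 2.2** *For fixed $t\ge1$ and $t$-linear functions $f$ and $g$, one can rewrite in polynomial time*

1. *$f$ as an integer plus a sum of formulas of depth $t$;*
2. *$[f\ge0]$ as a formula of depth $t+1$, and both $f$ and $[f=0]$ as $(t+1)$-linear functions;*
3. *$fg$ as a $t$-linear function.*

**Proof.** We prove parts 1 and 2 by induction on $t$. For a box $B$, let $B^{(j)}$ be the box that agrees with $B$ on $D_1,\dots,D_{j-1}$, equals $D_j-B$ on $D_j$, and contains all later blocks. Considering the first block in which $X$ leaves $B$ gives
$$-[X\subseteq B]=-1+\sum_{j=1}^k[X\subseteq B^{(j)}].$$
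This proves part 1 for $t=1$.

If $f=\gamma+\sum_i F_i$, then $[f\ge0]$ is either $\mathrm{Th}_{-\gamma}(F_1,\dots,F_m)$ or a constant. Also, $F=\mathrm{Th}_1(F)$ and $[f=0]=[f\ge0]-[f-1\ge0]$. So part 1 implies part 2. The negation of $F=\mathrm{Th}_\theta(F_1,\dots,F_m)$ is $[\theta-1-\sum_iF_i\ge0]$, which by part 2 is a formula of the same depth as $F$. Since $-F=\neg F-1$, part 1 follows for $t+1$.

For part 3, the product of two boxes is their intersection. For $t\ge2$, let $F=\mathrm{Th}_a(F_1,\dots,F_m)$ and $G=\mathrm{Th}_b(G_1,\dots,G_n)$, and put $u=\sum F_i$ and $v=\sum G_j$. Then
$$FG=\sum_{i=a}^m\sum_{j=b}^n\big[\,u-i+(m+1)(v-j)=0\,\big],$$
which is $t$-linear by part 2. ❑

MAXIMUM COVERAGE asks whether at most $k$ sets from a given family cover at least a given number of elements. Its parameter is $k$.

**Proposition 2.3** MAXIMUM COVERAGE *is $\mathrm T[2]$-complete. Moreover, $\mathrm W[t]\subseteq\mathrm T^\wedge[t]$ for $t\ge3$, and*
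$$\mathrm W[2]\subseteq\mathrm T[2]\subseteq\mathrm T^\wedge[3]\subseteq\mathrm T[3]\subseteq\mathrm T^\wedge[4]\subseteq\mathrm T[4]\subseteq\mathrm T^\wedge[5]\subseteq\mathrm W[\mathrm P].$$

**Proof.** For membership, let each block be a copy of the set family. That a given element is uncovered is expressed by a box, so the number of covered elements is 1-linear, and Lemma 2.2 applies.

For hardness, write the negation of a given formula $F$ of depth 2 as $\mathrm{Th}_\theta(B_1,\dots,B_m)$. Take the elements $1,\dots,m$ and $k$ disjoint sets $E_1,\dots,E_k$ of $m$ further elements each. For $y\in D_j$, form the set $E_j\cup\{i\mid y\notin B_i\}$. Ask to cover $km+m-\theta+1$ elements. A choice that misses a block covers at most $km$ elements. A transversal reaches the target exactly if fewer than $\theta$ boxes are true, that is, if it satisfies $F$.

Given a $t$-normalized formula as in Section 2.3, let each block be a copy of the variable set, so that a transversal names the true variables. Each bottom gate is a box or the negation of a box. By Lemma 2.2, a gate on layer $i\ge2$ becomes a formula of depth $i$. The number of pairs of blocks naming the same variable is 1-linear, so one additional conjunct of depth $t-1$ enforces distinctness. This proves $\mathrm W[t]\subseteq\mathrm T^\wedge[t]$.

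The first inclusion of the chain holds because MAXIMUM COVERAGE generalizes SET COVER. The last follows by guessing a transversal, and the others follow from the definitions. ❑

# 3 Control Complexity in Bucklin and Fallback Voting

## 3.1 Overview

**Theorem 3.1** *Bucklin voting is resistant to all 22 standard control types except DCAV and DCDV, to which it is vulnerable.*

Of these cases, 21 are in [EFRS15, Table 1]. The remaining one is Theorem 3.17.

**Theorem 3.2** *For both Bucklin and fallback voting, each of the 18 hard parameterized control problems is complete for the class given in Table 1.*

| Control by | Constructive | Destructive | Hardness |
|---|---|---|---|
| adding or deleting voters | $\mathrm W[2]$ † | in P [EFRS15] | [EFRS15] |
| partition of voters, TE | $\mathrm W[2]$ | $\mathrm W[2]$ † | Theorem 3.21, [EFRS15] |
| adding or deleting candidates | $\mathrm T^\wedge[3]$ † | $\mathrm T[2]$ † | Theorems 3.9, 3.13 |
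| (run-off) partition of candidates, TE | $\mathrm T^\wedge[3]$ | $\mathrm T[2]$ | Theorem 3.13 |
| partition of voters, TP | $\mathrm T^\wedge[4]$ | $\mathrm T[3]$ | Theorem 3.20 |
| (run-off) partition of candidates, TP | $\mathrm T^\wedge[5]$ | $\mathrm T[4]$ | Theorem 3.14 |

Table 1: Parameterized control complexity. An entry with index $t$ implies W[$t$]-hardness. For entries marked †, W[2]-hardness was proved in [EFRS15].

We prove upper bounds for fallback voting and lower bounds for Bucklin voting, so each bound holds for both systems. The only imported lower bounds are the W[2]-hardness of CCAV, CCDV, and DCPV-TE for Bucklin voting [EFRS15, Theorems 3.14, 3.18, and 3.26].

## 3.2 Upper Bounds

**Lemma 3.3** *Suppose that from an instance of a problem $\Pi$ with parameter $k$ one can compute, in fpt time, $k$ blocks and a list of systems of constraints on transversals, such that the instance is positive exactly if some system has a solution.*

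1. *If each constraint requires a box to be false, then $\Pi\in\mathrm W[2]$.*
2. *If each constraint has the form $f=0$ with $f$ $t$-linear, then $\Pi\in\mathrm T[t+1]$.*
3. *If each constraint has the form $f\ge0$ with $f$ $t$-linear, then $\Pi\in\mathrm T^\wedge[t+2]$.*

**Proof.** Introduce a block $D_0$ with one element for each system, and add $D_0$ to all existing boxes. Multiply the constraints of system $a$ by the box $\{a\}\cup D$. They then hold trivially unless $a$ is chosen, so we may merge all systems into one.

In case 1, the solutions are the hitting sets of size at most $k+1$ for the blocks and the complements of the forbidden boxes. In case 2, use the formula $[-\sum f^2\ge0]$. In case 3, use the conjunction of the formulas $[f\ge0]$. ❑

**Theorem 3.4** *For fallback voting, each of the 18 problems belongs to the class given in Table 1.*

**Proof.** We may assume $k\ge2$, since otherwise brute force takes polynomial time. Let $m$ be the total number of candidates, including any pool. Each block is a copy of the set of objects (voters or candidates) that the chair may select, which we may assume to be nonempty.

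Each system fixes a number $j\le k$. The first $j$ elements of a transversal name the set $S$ of objects to be added, deleted, or put into the small part. The system excludes repetitions by forbidding, for each object and each two of these $j$ blocks, the box saying that both name this object. For PC, it also fixes which part is $S$. All majority thresholds are now constants. We also know whether a first-round election has no candidates, in which case we ignore it.

Below, each system fixes a bounded number of further candidates, levels, and scores. We list the systems for all choices, of which there are polynomially many.

*Expressing scores.* In any election that arises, let $\sigma^\ell(d)$ be $score^\ell(d)$ if $d$ participates and $-1$ otherwise. Let $\pi_d$ indicate whether $d$ participates. For fixed $d$ and $\ell$ we have three facts.

(a) If the candidate set is $C$ and the voters are $S$, $V-S$, or $V\cup S$, then the truth value of any condition on $\sigma^\ell(d)$ is a sum of at most $2^k$ boxes. Indeed, it depends only on which of the named voters have $d$ in their first $\ell$ positions.

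(b) If the voters are $V$ and the candidate set is $A\cup S$ or $A\cup(C-S)$ for a fixed set $A$, then $\sigma^\ell(d)$ is 1-linear. Indeed, $\pi_d$ and the contribution of any one vote depend on three bits per named candidate: whether it equals $d$, whether it precedes $d$ in that vote, and whether it lies in $A$. Each is therefore a sum of at most $8^k$ boxes.

(c) If the voters are $V$ and all $\pi_e$ are $t$-linear, then $\sigma^\ell(d)$ is $(t+1)$-linear, because
$$\sigma^\ell(d)=\pi_d-1+\pi_d\sum_{v\text{ approves of }d}\Big[\ell-1-\sum_{e\text{ precedes }d\text{ in }v}\pi_e\ge0\Big].$$

We nest Lemma 2.2 only a bounded number of times, so all expressions are computable in fpt time.

*Expressing outcomes.* A *certificate* for an election is a triple $(\ell,s,w)$ with $1\le\ell\le m$ and $s\ge0$, where $s\ge maj$ or $\ell=m$, such that
$$\sigma^\ell(w)=s,\qquad\text{and}\qquad \sigma^{\ell-1}(d)<maj,\quad \sigma^\ell(d)\le s\quad\text{for all }d.$$
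Every winner $w$ has a certificate. Given a certificate, the winners are exactly the candidates $d$ with $\sigma^\ell(d)=s$. To certify uniqueness, add $\sigma^\ell(d)<s$ for all $d\ne w$. To certify a tie, fix $w'\ne w$ and add $\sigma^\ell(w')=s$.

For destructive goals there is a shorter description. A participating candidate $c$ fails to be the unique winner exactly if, for some $d\ne c$ and $1\le\ell\le m$,
$$\sigma^{\ell-1}(c)<maj,\qquad \sigma^\ell(d)\ge\sigma^\ell(c),\qquad\text{and}\qquad\big(\sigma^\ell(d)\ge maj\ \text{ or }\ \ell=m\big).\tag{1}$$
For necessity, take a winner $d\ne c$ and the level of its certificate. For sufficiency, either the election is decided before level $\ell$, when $c$ has no majority, or it is decided by the scores on level $\ell$, where $d$ does at least as well as $c$. After fixing $d$, $\ell$, and the three scores involved, (1) becomes three equations. Nonparticipation of $c$ is the equation $\sigma^1(c)=-1$.

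*CCAV, CCDV, and PV-TE.* Certify the outcome of the modified election or of both first-round elections. For PV-TE, the system then names the at most two finalists, and we keep it only if their contest meets the chair's goal. By (a), applied to the negations of the conditions, all constraints can be written as forbidden boxes. This gives W[2].

*Constructive AC, DC, PC-TE, and RPC-TE.* Certify the outcome of every election, including the final. Since the system names the survivors, (b) applies to all of them, except for the RPC final, whose candidates are fixed. All constraints are 1-linear inequalities. This gives $\mathrm T^\wedge[3]$.

*Destructive AC, DC, PC-TE, and RPC-TE.* For AC and DC, (1) and (b) give 1-linear equations, and hence membership in $\mathrm T[2]$. For partitions we use a size-bounded form of an observation in [HHM20]: the chair succeeds exactly if $c$ fails to be the unique winner of some $(Y,V)$ with $c\in Y$ and
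$$\|C-Y\|\le k,\qquad\text{or}\qquad \|Y\|\le k,\qquad\text{or, for PC only,}\qquad\|Y\|=k+1.$$
Indeed, the candidate set of every first-round or final election has one of these sizes. Conversely, in the first two cases $C_1=Y$ eliminates $c$. In the third case choose $C_2=Y-\{c\}$. Then either $c$ is eliminated or the final is $(Y,V)$. Each such $Y$ has the form $C-S$ or $\{c\}\cup S$ with $S\subseteq C-\{c\}$ and $\|S\|\le k$, so (1) and (b) again give $\mathrm T[2]$.

*Model TP.* Let $t=1$ for PV, and $t=2$ for PC and RPC. Fix certificates for the first round. By (a), or by (b) and Lemma 2.2, the truth value of each certificate condition is $t$-linear, and we require it to equal 1. The winner indicators $[\sigma^\ell(d)=s]$ are $t$-linear too.

Participation in the final is the disjunction $u+v-uv$ of two such indicators, or of one indicator and membership in $C_2$. It is therefore $t$-linear, and by (c) the final scores are $(t+1)$-linear. For a destructive goal we obtain equations and membership in $\mathrm T[t+2]$. For a constructive goal, a certificate for the final gives inequalities and membership in $\mathrm T^\wedge[t+3]$. ❑

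## 3.3 Two Tools for the Lower Bounds

From now on all elections are Bucklin elections. Most of our reductions start from a conjunction $\Phi=\bigwedge_{d\in Q}F_d$ of formulas of depth $t$ over $k$ blocks. The indices $d\in Q$ become candidates, called *rivals*. We fix one rival $c$ and a further candidate $p$, and the control parameter is $k$. We call such a polynomial-time reduction *two-sided* if it has the following properties.

- If $\Phi$ is satisfiable, some action that does not delete $c$ makes $p$ the unique winner.
- If $\Phi$ is unsatisfiable, no action makes $p$ a winner. If in addition $Q=\{c\}$, every action that does not delete $c$ leaves $c$ the unique winner.

A two-sided reduction from depth $t$ proves $\mathrm T^\wedge[t+1]$-hardness of the constructive problem, with distinguished candidate $p$. Taking $Q=\{c\}$, it also proves $\mathrm T[t]$-hardness of the destructive problem, with distinguished candidate $c$.

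A list of votes *protects $c$* if, under these votes, $c$ is the unique winner of every set of at most $k+1$ candidates that contains $c$.

Our first tool is an election whose outcome is a prescribed function of the set of participating candidates.

**Construction 3.5** Let $I$ be a set of *items*. A *test* is a pair $(A,a)$ with $A\subseteq I$ and an integer $a\ge1$. A set $W\subseteq I$ *passes* it if $\|W\cap A\|\ge a$. Each rival $d$ comes with a list of $m_d$ tests and a threshold $1\le\theta_d\le m_d$. Call $W$ *good* if it passes at least $\theta_d$ tests of each rival $d$.

Let $\mu=\sum_d m_d$, $N=4\mu+k$, and $u_d=m_d-\theta_d+1$. Let $\lambda$ be $\|Q\|+2$ plus the largest $a$ in any test. Put $Q_i=\{d\in Q\mid i\le N+2-2u_d\}$, listed with $c$ first whenever $c\in Q_i$. The list $P$ has the following $2N+1$ votes. Every tail that contains $c$ begins with $c$.

| # | For each … | number of votes | head |
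|---|---|---|---|
| 1 | test $(A,a)$ of a rival $d$ | $2$ | $A\ \diamond^{\lambda-a}\ d\ \diamond^\lambda$ |
| 2 | | $1$ | $\diamond^{\lambda-1}\ p$ |
| 3 | $i\in\{1,\dots,N\}$ | $1$ | $Q_i\ p\ \diamond^\lambda$ |
| 4 | | $N-2\mu$ | $\diamond^\lambda$ |

Let $K$ consist of $p$, the rivals, and the padding candidates, and let $R=K\cup I$.

**Lemma 3.6** *If $W$ is good, then $p$ is the unique winner of $(K\cup W,P)$. Otherwise, all winners of this election are rivals. Moreover, $P$ protects $c$.*

**Proof.** A majority requires $N+1$ points. Every head retains at least $\lambda$ candidates, so tails do not matter up to level $\lambda$. On that level, items have at most $2\mu\le N$ points and padding candidates have at most one. Candidate $p$ has $N$ points on level $\lambda-1$ and $N+1$ points on level $\lambda$.

In a vote for the test $(A,a)$, rival $d$ is in position $\|W\cap A\|+\lambda-a+1$. This is at most $\lambda$ exactly if $W$ fails the test. If $W$ fails $e_d$ tests of $d$, then
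$$score^\lambda(d)=N+2-2u_d+2e_d.$$
If $W$ is good, then $e_d<u_d$ for all $d$, so only $p$ has a majority on level $\lambda$. Otherwise, some rival has at least $N+2$ points there. Then $p$ cannot win on or before level $\lambda$, and all winners are rivals.

Finally, restrict $P$ to $c$ and at most $k$ other candidates. Then $c$ is first in at least $N+2-2\mu$ votes of group 3 and in all but at most $k$ votes of group 4. These are at least $N+2$ votes. ❑

We can make $k$ further tests *compulsory* by adding $m_c$ copies of each to the list of $c$ and raising its threshold by $km_c$, where $m_c$ is the original length of that list. A set that fails one of them passes at most $km_c$ tests of $c$ and is not good. For a set that passes all of them, goodness is unchanged.

Our second tool lets us design the first round and the final separately.

**Construction 3.7** Let $P$ be an odd-length list of linear orders of a set $R$, let $L>\|R\|$, and let $h$ *auxiliary votes* be given by their heads. To *embed $P$*, add $M=2(h+k+1)$ copies of each $v\in P$. Half of them have the head $v\ \diamond^{L+k}$ and half have the head $\diamond^{L+k}\ v$. Let $(C,V)$ be the resulting election, where $C$ consists of all candidates occurring in a head.

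Here and in all uses of this construction, "padding" refers only to new candidates outside $R$. Each member of $R$ is among the first $L-1$ positions in half of the copies and outside the first $L$ positions in the other half. So the copies contribute zero to its margins on levels $L-1$ and $L$. This remains true after at most $k$ other candidates are deleted.

**Lemma 3.8** *Let $Y\subseteq C$ with $Y\cap R\neq\emptyset$ and $\|Y-R\|\le k$. Then every winner of $(Y,V)$ is a winner of $(Y\cap R,P)$. In particular, if $P$ protects $c$, then so does $V$.*

**Proof.** Let $\|P\|=2N+1$. For $\ell\le\|Y\cap R\|$, let $s^\ell(e)$ be the score of $e$ in $(Y\cap R,P)$, taken to be zero for $e\notin R$. After restriction to $Y$, all but at most $k$ of the copies begin with $Y\cap R$ in the original order. Hence
$$Ms^\ell(e)-k\le score^\ell_{(Y,V)}(e)\le Ms^\ell(e)+k+h.$$
We have $\|V\|/2=MN+(M+h)/2$ and $M>h+2k$. It follows that $e$ has a majority on level $\ell$ in $(Y,V)$ exactly if $s^\ell(e)\ge N+1$. Thus the decisive levels agree. The same bounds show that strict inequalities between the scores $s^\ell$ are preserved. ❑

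## 3.4 Candidate Control

### 3.4.1 Control by Adding Candidates

**Theorem 3.9** *For Bucklin voting, CCAC is $\mathrm T^\wedge[3]$-hard and DCAC is $\mathrm T[2]$-hard.*

**Proof.** We reduce from depth 2, using Construction 3.5 with $I=D$. If $F_d=\mathrm{Th}_{\theta_d}(B_1,\dots,B_{m_d})$, give rival $d$ the tests $(B_i,k)$ and the threshold $\theta_d$. Add the compulsory tests $(D_j,1)$, $1\le j\le k$. A set of at most $k$ items is then good exactly if it is a transversal satisfying $\Phi$. Let $K$ be the initial candidate set, $D$ the pool, and $P$ the list of votes. By Lemma 3.6, the reduction is two-sided. ❑

### 3.4.2 Control by Deleting Candidates and by Partition of Candidates

**Construction 3.10** Let $R$ be a set disjoint from $D$ that contains $z_0=c$ and $k$ further *guards* $z_1,\dots,z_k$. Let $P$ be an odd-length list of linear orders of $R$. For each $r\in R_0=R-\{z_1,\dots,z_k\}$, let a 1-linear function $f_r$ be given. For a transversal $X$, let $\mathrm{Max}(X)$ be the set of those $r\in R_0$ that maximize $f_r(X)$.

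Subtracting $f_c$ from all functions does not change $\mathrm{Max}(X)$, so assume $f_c=0$. Call the members of $R_0-\{c\}$ *ordinary*. For ordinary $r$, use Lemma 2.2 to write $f_r$ as an integer $\gamma_r$ plus a sum of $n_r$ boxes. Let $G$ be the maximum of $|\gamma_r|+n_r$, and set
$$H=G+2k+1,\qquad J=G+Hk+k+1,\qquad L=\|R\|+\|D\|.$$
Put $w_r=J+\gamma_r$ for ordinary $r$, and $w_{z_i}=J+Hk-i$ for $0\le i\le k$. Take the following auxiliary votes, where $h_0\ge2J$ is the number of votes in groups 1–3, and embed $P$.

| # | For each … | number of votes | head |
|---|---|---|---|
| 1 | ordinary $r$ and box $B$ in the sum for $f_r$ | $1$ | $B\ \diamond\cdots\diamond\ r\ \diamond^k$, with $r$ in position $L+k$ |
| 2 | ordinary $r$ and $j\in\{1,\dots,k\}$ | $H$ | $D_j\ \diamond\cdots\diamond\ r\ \diamond^k$, with $r$ in position $L+1$ |
| 3 | $r\in R$ | $w_r$ | $\diamond^{L-1}\ r\ \diamond^k$ |
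| 4 | | $h_0-2J+1$ | $R\ \diamond^{L+k}$ |

**Lemma 3.11** *Let $X\subseteq C$ with $\|X\|\le k$. If $X$ is a transversal, the winner set of $(C-X,V)$ is $\mathrm{Max}(X)$. Otherwise, the unique winner is the first of $z_0,\dots,z_k$ that is not in $X$.*

**Proof.** All heads have length at least $L+k$, so tails do not matter up to level $L$. A candidate outside $R$ has at most $h<\|V\|/2$ points on that level.

For $r\in R-X$ and level $L-1$ or $L$, call the number $e$ of points that $r$ receives from groups 1–3 its *extra score*. All other points are the same for all members of $R-X$. The margin of $r$ is
$$2(e+h_0-2J+1)-(2h_0-2J+1)=2e-2J+1,$$
so $r$ has a majority exactly if $e\ge J$.

On level $L-1$, groups 1 and 2 give $r$ at most $G+Hk$ points. A vote of group 3 counts only if one of its own padding candidates was deleted. So $e\le G+Hk+k<J$. On level $L$, each remaining $z_i$ has extra score exactly $J+Hk-i\ge J$, and at least one $z_i$ remains. Thus $L$ is decisive.

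If $X$ is a transversal, an ordinary $r$ scores in all its votes of group 2. It scores in its vote for the box $B$ exactly if $X\subseteq B$. Hence every $r\in R_0$ has extra score $J+Hk+f_r(X)$, and the guards have less than $c$.

If $X$ is not a transversal, it misses some block $D_j$. An ordinary $r$ scores in at most $k$ of its $H$ votes for that block. Its extra score is therefore at most
$$J+G+H(k-1)+k=J+Hk-k-1,$$
which is less than that of every remaining $z_i$. ❑

**Lemma 3.12** *Suppose that $P$ protects $c$. Consider PC or RPC, in either tie-handling model, with parts $X$ and $C-X$, where $\|X\|\le k$. Then $c$ is the unique final winner unless $X$ is a transversal and one of the following holds:*

1. *$(C-X,V)$ is a first-round election;*
2. *the model is TE and $(C-X,V)$ is the final.*

**Proof.** By Lemma 3.8, $V$ protects $c$. Suppose that $(C-X,V)$ is a first-round election and $X$ is not a transversal. By Lemma 3.11, this election has a unique winner, which is $c$ if $c\notin X$. If $c\in X$, then $c$ either enters the final directly or is the unique winner of $(X,V)$. So there are at most $k+1$ finalists, $c$ is among them, and $c$ wins alone.

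If $(C-X,V)$ is not a first-round election, we have PC with $C_1=X$. The final is $(C-X',V)$, where $X'\subseteq X$ is the set of eliminated candidates. By protection, $c\notin X'$. By Lemma 3.11, $c$ wins alone unless $X'$ is a transversal. That requires $X'=X$, which is possible only in model TE. ❑

**Theorem 3.13** *For Bucklin voting, the parameterized problems CCDC, CCPC-TE, and CCRPC-TE are $\mathrm T^\wedge[3]$-hard, and their destructive versions are $\mathrm T[2]$-hard.*

**Proof.** We reduce from depth 2. Apply Construction 3.10 to $R=Q\cup\{p,z_1,\dots,z_k\}$. Let $P$ be a single vote that ranks $c$ first, so that $P$ protects $c$. Set $f_p=0$, and for $F_d=\mathrm{Th}_{\theta_d}(B_1,\dots,B_{m_d})$ set
$$f_d(X)=2\Big(\theta_d-\sum_i[X\subseteq B_i]\Big)-1.$$
This is negative if $X$ satisfies $F_d$ and positive otherwise. So $\mathrm{Max}(X)=\{p\}$ if $X$ satisfies $\Phi$, and $\mathrm{Max}(X)\subseteq Q$ if it does not. By Lemma 3.11, the reduction is two-sided for deleting candidates.

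For partitions, if $X$ satisfies $\Phi$, choose $C_1=C-X$. The finalists are $p$ and a subset of $X$, and $p$ wins alone by Lemma 3.8. If $\Phi$ is unsatisfiable, only the two exceptions in Lemma 3.12 need attention. In both, $p$ loses $(C-X,V)$. If $Q=\{c\}$, then $c$ wins that election alone and, by protection, also wins any subsequent final alone. ❑

**Theorem 3.14** *For Bucklin voting, the parameterized problems CCPC-TP and CCRPC-TP are $\mathrm T^\wedge[5]$-hard, and their destructive versions are $\mathrm T[4]$-hard.*

**Proof.** We reduce from depth 4. For each occurrence of a subformula $\mathrm{Th}_\theta(B_1,\dots,B_m)$ of depth 2 and each $s\in\{\theta,\dots,m\}$, create an item $r$ with the 1-linear function
$$f_r(X)=-\Big(s-\sum_i[X\subseteq B_i]\Big)^2.$$
Let $W(X)$ be the set of items whose function vanishes at $X$. It contains exactly one item for each true subformula of depth 2 and none for a false one.

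For each subformula of depth 3 with threshold $a$, form the test $(A,a)$, where $A$ contains all items of its immediate subformulas. Then $W(X)$ passes the test exactly if $X$ satisfies this subformula. Give rival $d$ the tests for the immediate subformulas of $F_d$ and the threshold of $F_d$. Thus $W(X)$ is good exactly if $X$ satisfies $\Phi$.

Add $z_1,\dots,z_k$ as items that occur in no test. Construction 3.5 yields $K$, $R$, and $P$. Apply Construction 3.10, with $f_r=0$ for all $r\in K$. Since no function takes a positive value, $\mathrm{Max}(X)=K\cup W(X)$.

By Lemma 3.12, $c$ wins alone unless the small part is a transversal $X$ and $(C-X,V)$ is a first-round election. The chair can arrange this for any transversal. The finalists are then $K\cup W(X)$ and a subset of $X$. By Lemmas 3.6 and 3.8, $p$ wins alone if $X$ satisfies $\Phi$, and otherwise all winners are rivals. Hence the reduction is two-sided. ❑

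## 3.5 Voter Control

### 3.5.1 Unrestricted Partition of Voters in Model TP

We now settle the classical problem left open in [EFRS15]. As in their Construction 3.24, exactly half of the voters rank $c$ first, which forces $c$ into the final. The new ingredient is a pair of votes beginning with $x\ c$ and $y\ c$. They ensure that $c$ wins the final unless both $x$ and $y$ take part, whoever else is promoted. The chair must therefore make $x$ and $y$ tie in a subelection, and this requires a set cover.

**Construction 3.15** Take a SET COVER instance with a base set $\Omega$ of size $n$, subsets $S_1,\dots,S_m$, and a bound $k$, where we may assume $2\le k\le m$. Let $L=n+3$ and $N=m+k+2$. The candidates are $c,x,y,z$, the elements of $\Omega$, and padding candidates. There are $2N$ votes. All heads have length $L+1$. Each tail begins with those of $x,y,c$ that are not in the head, in this order.

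| # | For each … | number of votes | head |
|---|---|---|---|
| 1 | $i\in\{1,\dots,m\}$ | $1$ | $(\Omega-S_i)\ \diamond\cdots\diamond\ x\ z$ |
| 2 | | $k-1$ | $\diamond\cdots\diamond\ y\ z$ |
| 3 | | $1$ | $\Omega\ \diamond\ y\ x\ z$ |
| 4 | | $1$ | $x\ c\ \Omega\ \diamond\ z$ |
| 5 | | $1$ | $y\ c\ \diamond\cdots\diamond\ z$ |
| 6 | | $N$ | $c\ \diamond\cdots\diamond\ z$ |

**Lemma 3.16** *For every partition of $V$, candidate $c$ is the unique winner in one of the nonempty parts. In particular, $c$ is the unique winner of $(C,V)$.*

**Proof.** If group 6 supplies more than half of some part, then $c$ wins that part on level 1. Otherwise it supplies exactly half of each part. Consider the part containing the vote of group 4, and let $2q\ge2$ be its size. No candidate has more than $q$ points on level 1. On level 2, candidate $c$ has at least $q+1$ points. Padding candidates have at most one point. All other candidates score nothing in group 6 and thus have at most $q$ points. ❑

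**Theorem 3.17** *For Bucklin voting, DCPV-TP is NP-complete. This also holds if the chair must prevent the distinguished candidate from being a winner at all.*

**Proof.** We show that there is a cover of size at most $k$ if and only if the chair can defeat $c$ in Construction 3.15, under either definition of the goal.

From left to right: Extend the cover to exactly $k$ sets. Let $V_1$ consist of the corresponding votes of group 1 and all votes of groups 2, 3, and 5. Then $\|V_1\|=2k+1$, and the scores in $(C,V_1)$ are as follows.

| | $x$ | $y$ | $b\in\Omega$ | any other candidate |
|---|---|---|---|---|
| level $L-1$ | $0$ | $2$ | $\le k$ | $\le1$ |
| level $L$ | $k+1$ | $k+1$ | $\le k$ | $\le1$ |

Since $k\ge2$, the winners are $x$ and $y$. By Lemma 3.16, the finalists are $c$, $x$, and $y$. None of them has a majority on level 1 of the final. On level 2 they have $N+2$, $2N-1$, and $N-1$ points, respectively. As $N\ge6$, candidate $x$ wins alone.

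From right to left: Suppose that $c$ is not the unique final winner for the partition $(V_1,V_2)$. By Lemma 3.16 we may assume that $c$ wins $(C,V_2)$ alone. Also $V_1\ne\emptyset$, since otherwise the final would be $(C,V)$.

If $x$ were not a finalist, groups 4 and 6 would give $c$ a majority on level 1 of the final. The same holds for $y$, with groups 5 and 6. Hence both $x$ and $y$ win $(C,V_1)$.

The decisive level $\ell$ of $(C,V_1)$ is at most $L+1$, because of $z$. Only $z$ gains points on level $L+1$, so $\ell\le L$. Any two majorities intersect, so some vote in $V_1$ has both $x$ and $y$ in its first $\ell$ positions. This must be the vote of group 3, and $\ell=L$.

Let $j$ be the number of votes in $V_1$ from groups 1 and 4. Then
$$maj(V_1)\le j+1=score^L(x)=score^L(y)\le k+1.$$
No $b\in\Omega$ has a majority on level $L-1$. So each $b$ is missing from the first $L-1$ positions of one of the $j+1$ votes counted for $x$. The votes of groups 3 and 4 list all of $\Omega$ there. Thus the vote in question belongs to group 1, and its set $S_i$ contains $b$. The at most $k$ sets whose votes lie in $V_1$ form a cover. ❑

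This completes the proof of Theorem 3.1.

### 3.5.2 Parameterized Partition of Voters in Model TP

A nonempty part of at most $k$ voters promotes at most $k$ candidates. To obtain a large set of finalists, we therefore arrange a tie in the large part.

**Construction 3.18** Let $P$ be an odd-length list of linear orders of a set $R$ with $c\in R$ and $\|R\|\ge2$. For each $r\in R-\{c\}$, let a set $B_r\subseteq D$ with $\|B_r\|\ge k$ be given. Put $L=\|R\|+1$. Take the following auxiliary votes, all with heads of length $L$, and embed $P$. Here $h_0$ is the number of votes in groups 1 and 2, and $J=2h_0+k+1$.

| # | For each … | number of votes | head |
|---|---|---|---|
| 1 | $y\in D$ | $1$, called $v_y$ | $c\ \{r\in R-\{c\}: y\notin B_r\}\ \diamond\cdots\diamond$ |
| 2 | $r\in R-\{c\}$ | $\lVert B_r\rVert-k$ | $r\ \diamond\cdots\diamond$ |
| 3 | $r\in R$ | $J$ | $(R-\{r\})\ \diamond\ r$ |
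| 4 | | $(\lVert R\rVert-1)J-h_0$ | $\diamond^L$ |

**Lemma 3.19** *Let $V_1$ consist of at most $k$ votes. If $V_1=\{v_y\mid y\in X\}$ for some $k$-element set $X\subseteq D$, then the winners of $(C,V-V_1)$ are $c$ and the candidates $r$ with $X\subseteq B_r$. Otherwise, $c$ is the unique winner.*

**Proof.** There are $(2\|R\|-1)J$ auxiliary votes. From these, each member of $R$ gets at most $(\|R\|-1)J+h_0$ points on level $L-1$ and at least $\|R\|J$ points on level $L$. Its margin in $(C,V)$ is therefore at most $2h_0-J<-k$ on level $L-1$, and at least $J>k$ on level $L$. Removing a vote changes a margin by one. Padding candidates have at most one point up to level $L$. So $L$ is decisive in $(C,V-V_1)$, and all winners lie in $R$.

On level $L$, groups 1 and 2 give $\|D\|$ points to $c$ and $\|D\|-k$ points to every other $r\in R$. All other votes contribute equally to the members of $R$. Removing a vote reduces the lead of $c$ over $r$ only if that vote is $v_y$ with $y\in B_r$, and then it reduces the lead by one. Hence $r$ never overtakes $c$, and it ties with $c$ exactly if $V_1$ consists of $k$ such votes. ❑

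**Theorem 3.20** *For Bucklin voting, the parameterized problem CCPV-TP is $\mathrm T^\wedge[4]$-hard, and the parameterized problem DCPV-TP is $\mathrm T[3]$-hard.*

**Proof.** We reduce from depth 3. For each occurrence of a box $B$ in $\Phi$ with $\|B\|\ge k$, create an item $r$ with $B_r=B$. Smaller boxes are always false and need no item. For each subformula of depth 2 with threshold $a$, form the test $(A,a)$, where $A$ contains the items of its boxes. Give rival $d$ the tests for the immediate subformulas of $F_d$ and the threshold of $F_d$.

For each $j$ and each $y\in D_j$, create a further item $r$ with $B_r=(D-D_j)\cup\{y\}$. Let $A_j$ be the set of these items for block $j$, and make the tests $(A_j,1)$ compulsory.

For a $k$-element set $X\subseteq D$, let $W(X)$ be the set of items $r$ with $X\subseteq B_r$. It passes $(A_j,1)$ exactly if $\|X\cap D_j\|\le1$. Hence $W(X)$ is good exactly if $X$ is a transversal satisfying $\Phi$.

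Construction 3.5 yields $K$, $R$, and $P$. Apply Construction 3.18, with $B_r=D$ for $r\in K-\{c\}$. Consider a partition with $\|V_1\|\le k$.

If $V_1=\{v_y\mid y\in X\}$ with $\|X\|=k$, then $c$ wins $(C,V_1)$ alone. By Lemma 3.19, the finalists are $K\cup W(X)$. By Lemmas 3.6 and 3.8, $p$ wins alone if $X$ is a satisfying transversal, and otherwise all winners are rivals.

In all other cases, $c$ wins $(C,V-V_1)$ alone. If $V_1=\emptyset$, that election is also the final. If $V_1\ne\emptyset$, then $(C,V_1)$ has at most $k$ winners, so $c$ wins the final alone because $V$ protects $c$. The reduction is therefore two-sided. ❑

### 3.5.3 Parameterized Partition of Voters in Model TE

The last reduction adapts the "partition-enforcing" candidate of [EFRS15, Construction 3.24].

**Theorem 3.21** *For Bucklin voting, the parameterized problem CCPV-TE is $\mathrm W[2]$-hard.*

**Proof.** Take a SET COVER instance as in Construction 3.15, and let $L=n+5$. The distinguished candidate is $p$, the bound on the smaller part is $2k$, and all heads have length $L+1$.

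| # | For each … | number of votes | head |
|---|---|---|---|
| 1 | $i\in\{1,\dots,m\}$ | $1$ | $\diamond^2\ x\ y\ (\Omega-S_i)\ \diamond\cdots\diamond\ p\ z$ |
| 2 | | $k-1$ | $\diamond\cdots\diamond\ z$ |
| 3 | | $1$ | $\diamond^2\ \Omega\ \diamond^2\ p\ z$ |
| 4 | | $m$ | $x\ y\ \diamond\cdots\diamond\ z$ |
| 5 | | $m$ | $y\ x\ \diamond\cdots\diamond\ z$ |

We show that there is a cover of size at most $k$ if and only if the chair succeeds.

From left to right: Let $V_1$ consist of the votes of a cover with exactly $k$ sets and of groups 2 and 3. Among these $2k$ votes, only $p$ has more than $k$ points on level $L$, so $p$ survives. Among the other $3m-k\ge2m$ votes, nobody has a majority on level 1, and $x$ and $y$ tie on level 2 with $2m$ points. Thus $p$ is the only finalist.

From right to left: Candidate $p$ must be the unique winner in some part $U$, which is therefore nonempty. Because of $z$, this can happen only on level $L$. Let $U$ contain $j$ votes of group 1. Then
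$$j\le score^{L-1}(x)<maj(U)\le score^L(p)\le j+1.$$
So $U$ contains the vote of group 3 and no vote of groups 4 and 5, and $maj(U)=j+1$. It follows that $2j\le\|U\|\le j+k$, whence $j\le k$. No $b\in\Omega$ has a majority on level $L-1$, so each $b$ lies in one of the $j$ selected sets. ❑

Together with Theorem 3.4 and the three imported lower bounds, Theorems 3.9, 3.13, 3.14, 3.20, and 3.21 prove Theorem 3.2.

# 4 Conclusions and Open Questions

Bucklin and fallback voting have the same classical complexity for all 22 standard control types, and the same parameterized complexity for all 18 hard types that carry a size bound. By these measures, the approval component of fallback voting adds no protection.

Of the seven W[2]-hard problems of [EFRS15], the three voter control problems are W[2]-complete. The two constructive candidate control problems are outside W[2] unless W[2] = W[3]. For the two destructive candidate control problems we have not decided membership in W[2]. We have shown that it is equivalent to the open question of whether MAXIMUM COVERAGE is in W[2]. More generally, we do not know whether $\mathrm T[2]$ lies in any level of the W-hierarchy.

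Apart from Theorem 3.17, our results are stated for the unique-winner model. They are all worst-case results, and the typical-case analysis proposed in [EFRS15] is not addressed here.
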